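\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[A two-sided root location criterion]
{Total nonnegativity of finite Hurwitz and Toeplitz matrices: a two-sided root location criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1955, I.J.\,Schoenberg found a necessary and a sufficient condition on the zeros of a real polynomial for all minors of order at most $r$ of its Toeplitz matrix to be nonnegative. M.\,Adm, J.\,Garloff, and M.\,Tyaglov carried both conditions over to finite Hurwitz matrices. The two conditions differ by a factor comparable to the degree. We replace them by one explicit condition on the zeros which, up to an absolute constant, is both necessary and sufficient. It applies to all finite Hurwitz matrices, and to Toeplitz matrices whenever $r$ is at least the degree. The same expression gives, up to an absolute constant, the maximal length of an interval of disconjugacy of every linear differential equation with constant real coefficients.
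\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the way in which the zeros of a polynomial control the signs of the minors formed from its coefficients. With a real polynomial
\begin{equation}\label{p}
p(z)=a_0z^n+a_1z^{n-1}+\dots+a_n,\qquad a_0,a_n>0,
\end{equation}
one associates the finite Hurwitz matrix $\mathcal H_n(p)=(a_{2j-i})_{i,j=1}^n$, and with a real polynomial
\begin{equation}\label{g}
g(x)=g_0x^d+g_1x^{d-1}+\dots+g_d,\qquad g_0>0,
\end{equation}
the Toeplitz matrix $\mathcal T(g)=(g_{j-i})_{i,j=1}^\infty$. Coefficients with indices out of range are zero. A matrix is \emph{totally nonnegative} if none of its minors is negative. We write $g\in PF_r$ if $\mathcal T(g)$ has no negative minor of order at most $r$, and denote by $r(g)\in\{0,1,\dots,\infty\}$ the supremum of such $r$.

In 1951, M.\,Aissen, A.\,Edrei, I.J.\,Schoenberg, and A.\,Whitney~\cite{AESW} showed that $r(g)=\infty$ exactly when all zeros of $g$ are real and nonpositive. In 1955, Schoenberg~\cite{Sch1,Sch2} turned to finite $r$. If $\theta>0$ is the largest angle between a zero of $g$ and the negative half-axis, his two theorems read
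\begin{equation}\label{Schoenberg}
\left\lfloor\frac{\pi}{\theta}\right\rfloor-1\leqslant r(g)\leqslant(d-1)\left(\frac\pi\theta-1\right).
\end{equation}
Both bounds are sharp, so no condition involving only $d$ and $\theta$ can remove the factor $d-1$ between them.

For Hurwitz matrices, B.A.\,Asner, Jr.,~\cite{Asner} and J.H.B.\,Kemperman~\cite{Kemperman} proved total nonnegativity when $p$ has no zeros in the open right half-plane. The converse holds for the infinite matrix~\cite{HT} but fails for the finite one. M.\,Adm, J.\,Garloff, and M.\,Tyaglov~\cite{AGT} found the reason: $\mathcal H_n(p)$ is totally nonnegative exactly when $p(z)=q(z)g(z^2)$, where $q$ is \emph{stable} (all its zeros have negative real parts) and $g\in PF_{n-d}$, $d=\deg g$. From~\eqref{Schoenberg} they derived that the zeros of $g(z^2)$ must then lie within the angle $\frac\pi2\cdot\frac{d-1}{n-1}$ of the imaginary axis, and that the angle $\frac\pi2\cdot\frac1{n-d+1}$ is sufficient. They pointed out that the two conditions do not coincide. Their paper is our starting point.

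The same gap occurs in an older problem. A linear differential equation of order $d$ is \emph{disconjugate} on an interval if no nontrivial solution has $d$ zeros there. Estimates for the length of such intervals go back to de la Vall\'ee Poussin, see~\cite{Levin,Coppel}. For constant real coefficients, the supremum $\ell$ of these lengths is called the \emph{critical length}, see~\cite{CMP1}. It is classical that
\begin{equation}\label{classical}
\frac\pi\theta\leqslant\ell\leqslant\frac{(d-1)\pi}{\theta},
\end{equation}
where $\theta$ is now the largest imaginary part of a characteristic root. The critical length has been found for special families, e.g., in~\cite{CMP2}, and it can be computed numerically for a given equation~\cite{BCM}. We know of no earlier result that gives its order of magnitude in general.

Our main results close all three gaps up to an absolute constant. The deciding quantity is the sum of the reciprocal distances from a nonreal root to all the roots, minimized over the nonreal roots. Thus a nonreal zero is shielded by the other zeros, real or not, and the contributions from all scales add up.

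The paper is organized as follows. The main results are stated in Section~\ref{s:main}. Section~\ref{s:aux} collects auxiliary facts on disconjugacy and exponential polynomials. In Section~\ref{s:lower}, we prove three estimates of the critical length, each of which deals with one scale. In Section~\ref{s:proofs}, we add them up over all scales, establish the matching upper bound, and deduce the main results. Section~\ref{s:xi} contains an application to the Riemann $\xi$-function, and Section~\ref{s:concl} some open problems.

\section{Main results}\label{s:main}

By a \emph{spectrum} we mean a finite multiset $\Lambda\subset\mathbb C$ which is invariant under complex conjugation. Unions, sums, and the cardinality $|\Lambda|$ take multiplicities into account.

\begin{definition}
For a spectrum $\Lambda$, put
\begin{equation}\label{V}
V(\Lambda)=\min_{\lambda\in\Lambda\setminus\mathbb R}\ \sum_{\mu\in\Lambda}\frac1{|\Re\mu-\Re\lambda|+|\Im\lambda|},
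\end{equation}
and $V(\Lambda)=\infty$ if $\Lambda\subset\mathbb R$. If the polynomial~\eqref{g} has no zeros in $[0,\infty)$, write
\[
g(x)=g_0\prod_{\lambda\in\Lambda(g)}(x+e^{\lambda}),\qquad|\Im\lambda|<\pi,
\]
and put $V(g)=V(\Lambda(g))$.
\end{definition}

There are absolute constants $c>0$ and $C>0$ for which the following three theorems hold. They are proved in Section~\ref{s:proofs}.

\begin{theorem}\label{T:Hurwitz}
Let $p$ be given by~\eqref{p}. If $\mathcal H_n(p)$ is totally nonnegative, then $p(z)=q(z)g(z^2)$, where $q$ is stable, $g$ has no zeros in $[0,\infty)$, and
\[
V(g)\geqslant\frac n{2C}.
\]
Conversely, if $p$ has such a factorization with $V(g)\geqslant n/c$, then $\mathcal H_n(p)$ is totally nonnegative.
\end{theorem}

For example, let $0<\varphi<\pi/2$ and
\[
p(z)=(z+1)^{n-4k}\prod_{j=1}^k\left(z^4+2\rho_j^2z^2\cos2\varphi+\rho_j^4\right),\qquad\rho_j>0.
\]
All zeros of $p$ in the right half-plane make the angle $\varphi$ with the imaginary axis, so sector conditions do not see the moduli $\rho_j$. If the $\rho_j$ are equal, then $V(g)=k/\varphi$, and $\mathcal H_n(p)$ is totally nonnegative up to angles of order $k/n$. If they are sufficiently far apart, then $V(g)\leqslant2/\varphi$, and only angles of order $1/n$ are possible.

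\begin{theorem}\label{T:Toeplitz}
If the polynomial $g$ given in~\eqref{g} has no zeros in $[0,\infty)$, then
\[
c\,V(g)-d\leqslant r(g)\leqslant C\,V(g).
\]
In particular, for $r\geqslant d$ the condition $V(g)\geqslant r/C$ is necessary, and the condition $V(g)\geqslant2r/c$ is sufficient, for $g\in PF_r$.
\end{theorem}

For a nonempty spectrum $\Lambda$, let $Q_\Lambda(s)=\prod_{\lambda\in\Lambda}(s-\lambda)$, and let $E(\Lambda)$ be the space of real solutions of the equation $Q_\Lambda(D)u=0$, where $D$ denotes differentiation. The critical length $\ell(\Lambda)$ is the supremum of those $L$ for which every nonzero $u\in E(\Lambda)$ has fewer than $|\Lambda|$ zeros in $[0,L]$, counting multiplicities.

\begin{theorem}\label{T:ODE}
For every nonempty spectrum $\Lambda$,
\[
c\,V(\Lambda)\leqslant\ell(\Lambda)\leqslant C\,V(\Lambda).
\]
\end{theorem}

Since $2/\theta\leqslant V\leqslant d/\theta$, the quantity $V$ tells where a given polynomial or equation lies between the bounds~\eqref{Schoenberg} or~\eqref{classical}. For example, the span of $e^{jt}\cos t$, $e^{jt}\sin t$, $j=1,\dots,k$, has critical length of order $\log k$ as $k\to\infty$, whereas~\eqref{classical} only places it between $\pi$ and $(2k-1)\pi$. It also follows that replacing any operator $Q_\Lambda(D)$ by its $k$th power multiplies the critical length by a factor between $ck/C$ and $Ck/c$.

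\section{Auxiliary facts: disconjugacy and exponential polynomials}\label{s:aux}

The space $E(\Lambda)$ is invariant under translations, and
\[
\ell(\Lambda+a)=\ell(-\Lambda)=\ell(\Lambda),\qquad\ell(\varepsilon\Lambda)=\ell(\Lambda)/\varepsilon,\qquad a\in\mathbb R,\ \varepsilon>0.
\]
The quantity $V$ obeys the same rules. By Rolle's theorem, $\ell(\Lambda)=\infty$ for $\Lambda\subset\mathbb R$. We need two classical facts. The first comes from P\'olya's factorization of disconjugate operators, and the second is due to A.Yu.\,Levin and T.L.\,Sherman.

\begin{theorem}[see {\cite[Ch.~3]{Coppel}}, \cite{Levin}]\label{T:classical}
Critical lengths are positive and have the following properties.
\begin{itemize}
\item[$1)$] $\ell(\Lambda_1\cup\Lambda_2)\geqslant\min\{\ell(\Lambda_1),\ell(\Lambda_2)\}$.
\item[$2)$] If $\ell=\ell(\Lambda)<\infty$ and $d=|\Lambda|$, then there are a nonzero $u\in E(\Lambda)$ and an integer $k$, $1\leqslant k\leqslant d-1$, such that $u$ vanishes to order at least $k$ at $0$ and to order at least $d-k$ at $\ell$.
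\end{itemize}
\end{theorem}

We call such a function $u$ \emph{extremal}. Replacing $t$ by $\ell-t$ and $\Lambda$ by $-\Lambda$, one can always achieve $k\leqslant d/2$.

If $Q_\Sigma(s)=\sum q_is^i$, $v\in E(-\Sigma)$, and $w$ is smooth, then integration by parts gives
\begin{equation}\label{Lagrange}
\int_\alpha^\beta v\cdot Q_\Sigma(D)w\,dt=\sum_{i+j<|\Sigma|}(-1)^jq_{i+j+1}\,w^{(i)}v^{(j)}\Big|_\alpha^\beta .
\end{equation}
An endpoint contributes nothing if the orders of vanishing of $w$ and $v$ there add up to at least $|\Sigma|$.

The link with matrices is provided by the following result, whose first part goes back to Schoenberg.

\begin{theorem}[{\cite[Section~5]{AGT}}]\label{T:AGT}
Let $p$ and $g$ have the forms~\eqref{p} and~\eqref{g}.
\begin{itemize}
\item[$1)$] $g\in PF_r$ if and only if the minors of order $r$ of the $r\times(r+d)$ matrix $T_r=(g_{j-i})$ are nonnegative.
\item[$2)$] $\mathcal H_n(p)$ is totally nonnegative if and only if $p(z)=q(z)g(z^2)$ for some stable $q$ and some $g\in PF_{n-d}$, $d=\deg g$. Either factor may be constant.
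\end{itemize}
\end{theorem}

When sign changes of a sequence are counted, its zero terms are discarded.

\begin{lemma}\label{L:signs}
Let $g$ have degree $d\geqslant1$ and no zeros in $[0,\infty)$, and let $r\geqslant1$. Then $g\in PF_r$ if and only if the values of every $u\in E(\Lambda(g))$ at $r+d$ consecutive integers have at most $d-1$ sign changes. In particular,
\begin{equation}\label{link}
\ell(\Lambda(g))\leqslant r(g)+d.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $(u(t))_{t=1}^{r+d}$, $u\in E(-\Lambda(g))$, form a space $X$ of dimension $d$, and the kernel of $T_r$ consists of the vectors $((-1)^tu(t))_{t=1}^{r+d}$. Therefore, the maximal minors of a basis matrix of $X$ are proportional to the complementary maximal minors of $T_r$. By a theorem of Gantmacher and Krein, the nonzero maximal minors of a basis matrix of $X$ have a common sign if and only if every vector of $X$ has at most $d-1$ sign changes; see~\cite[Section~1]{Karp} for both facts. Since the first maximal minor of $T_r$ is $g_0^r>0$, the criterion follows from Theorem~\ref{T:AGT} and the substitution $t\mapsto-t$. Taking $r=r(g)+1$ when $r(g)<\infty$, we get a solution with $d$ zeros in an interval of length $r(g)+d$.
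\end{proof}

Finally, we need two estimates for exponential polynomials. For a fixed $d$, put
\[
\|w\|_t=\max_{0\leqslant j<d}|w^{(j)}(t)|.
\]
If $\varphi$ is holomorphic near $\Sigma$, then the operator $\varphi(D)$ is defined on the complexification of $E(\Sigma)$. For instance, $e^{yD}w(t)=w(t+y)$.

\begin{lemma}\label{L:calculus}
Let $\Sigma$ be a spectrum of at most $d$ points in the disk $|s|\leqslant R$, and let $Z$ be the closed $\frac18$-neighborhood of its convex hull. If $\varphi$ is holomorphic near $Z$ and $w\in E(\Sigma)$, then
\[
|\varphi(D)w(t)|\leqslant(8+8R)^d\,\|w\|_t\,\max_Z|\varphi|.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2,\dots$ be the points of $\Sigma$. By Newton's interpolation formula,
\[
\varphi(D)w=\sum_{0\leqslant j<|\Sigma|}\varphi[\lambda_1,\dots,\lambda_{j+1}]\,(D-\lambda_1)\cdots(D-\lambda_j)w.
\]
By the Hermite--Genocchi formula and Cauchy's inequalities, the $j$th divided difference is at most $8^j\max_Z|\varphi|$ in modulus. The other factor is at most $(1+R)^j\|w\|_t$ at the point $t$.
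\end{proof}

The second estimate is a variant of Tur\'an's lemma, cf.~\cite{Tijdeman,Nazarov}. Its proof is given in the Appendix.

\begin{lemma}\label{L:Turan}
There are absolute constants $A_0>1$ and $\delta\in(0,1)$ with the following property. Let $f\in E(\Sigma_1)$ and $v\in E(\Sigma_2)$, where each spectrum $\Sigma_i$ has at most $d$ points and lies in the disk $|s|\leqslant R$. Let $0<T\leqslant d/R$ and $M(w)=\max\{|w(t)|:t\in\mathbb C,\ |t|\leqslant T\}$. Then
\begin{equation}\label{Turan1}
\int_0^T|fv|\,dt\geqslant A_0^{-d}\,T\,M(f)M(v).
\end{equation}
If, in addition, $v$ vanishes at $0$ to order at least $d/6$, then
\begin{equation}\label{Turan2}
\int_0^{\delta T}|fv|\,dt\leqslant\frac14\int_0^T|fv|\,dt.
\end{equation}
\end{lemma}

The constant $\delta$ keeps this meaning from now on.

\section{Lower estimates of the critical length}\label{s:lower}

\subsection{Spectra in a disk}

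The next lemma improves the left inequality in~\eqref{classical} by a factor of order $d$ when the roots are close together. It amounts to the nondegeneracy of a rational interpolation problem for the exponential function. Related results, obtained by other methods, concern such interpolants with unbounded nodes~\cite{CW} and the Harish-Chandra--Itzykson--Zuber integral with complex parameters~\cite{Novak}. Our proof combines Hermite's remainder formula with Macdonald's count of the critical points inside a level curve~\cite[Ch.~III]{Titchmarsh}.

\begin{lemma}\label{L:disk}
If a spectrum $\Lambda$ of $d$ points lies in the disk $|s|\leqslant R$, then $\ell(\Lambda)\geqslant\dfrac d{500R}$.
\end{lemma}

\begin{proof}
We may assume that $R=1$. Suppose that $\ell=\ell(\Lambda)<d/500$, and let $u$ be extremal with $k\leqslant d/2$. Put $Q=Q_\Lambda$ and $U(s)=\int_0^\ell u(t)e^{-st}dt$. Integration by parts in the identity $\int_0^\ell e^{-st}Q(D)u\,dt=0$ gives
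\[
Q(s)U(s)=A(s)+e^{-\ell s}B(s),\qquad A=\sum_{j<d}u^{(j)}(0)Q_{[j]},\quad B=-\sum_{j<d}u^{(j)}(\ell)Q_{[j]},
\]
where $Q_{[j]}$ is the polynomial part of $Q(s)/s^{j+1}$. The polynomials $A$ and $B$ are nonzero, $\deg A\leqslant d-1-k$, and $\deg B\leqslant k-1$. Consider the function
\[
\Phi(s)=1+e^{\ell s}\frac{A(s)}{B(s)}=\frac{e^{\ell s}Q(s)U(s)}{B(s)}.
\]
Let $\nu$ be the degree of $\gcd(A,B)$. After cancelling this common factor, we see that
\begin{equation}\label{count}
\begin{gathered}
\Phi\text{ has at least }d-\nu\text{ zeros in the disk }|s|\leqslant1,\\
\Phi'\text{ has at most }d-2-2\nu\text{ zeros in }\mathbb C.
\end{gathered}
\end{equation}

First, we find a circle $|s|=\rho$, $1<\rho<7$, on which $|\Phi|<1$. Since $\deg A<d$, the term $A/Q$ drops out of Cauchy's formula for $U$, and
\[
\Phi(s)=\frac1{2\pi i}\int_{|\zeta|=392}e^{\ell(s-\zeta)}\,\frac{Q(s)}{Q(\zeta)}\,\frac{B(\zeta)}{B(s)}\,\frac{d\zeta}{\zeta-s}.
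\]
A zero of $B$ of modulus $x$ contributes to $|B(\zeta)/B(s)|$ a factor of at most $(392+x)/|\rho-x|$. For $x>8$, this does not exceed $400$. For $x\leqslant8$, the mean value of its logarithm over $1<\rho<7$ does not exceed $\log400$, since the mean value of $\log|\rho-x|$ is at least $\log3-1>0$. So there is a $\rho$ for which $|B(\zeta)/B(s)|\leqslant400^{\deg B}\leqslant20^d/400$. On this circle,
\[
|\Phi(s)|\leqslant e^{399\ell}\left(\frac{8\cdot20}{391}\right)^d<1.
\]

Choose $\eta<1$ such that $|\Phi|<\eta$ on the circle and $\Phi'\ne0$ wherever $|\Phi|=\eta$. The component $\Omega$ of the set $\{|\Phi|<\eta\}$ which contains the circle is bounded. Indeed, in $\Omega$ the function $F=1-\Phi=-e^{\ell s}A/B$ satisfies $|F-1|<\eta$. Hence $\Re s=O(\log|s|)$ for large $s\in\Omega$. Along a path in $\Omega$ lying outside a large fixed disk, the increment of $\arg F$ therefore differs from that of $\ell\Im s$ by a bounded amount. Since $|\arg F|<\pi/2$ in $\Omega$, such paths cannot lead arbitrarily far.

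The outer boundary of $\Omega$ is thus a smooth Jordan curve $\gamma$ which surrounds the unit disk. Along $\gamma$, the differential $(\Phi'/\Phi)\,ds$ is purely imaginary and does not vanish. Since the tangent of $\gamma$ makes one turn, the winding number of $\Phi'/\Phi$ along $\gamma$ is $-1$. Inside $\gamma$, the function $\Phi'$ has at least as many poles as $\Phi$. By the argument principle, $\Phi'$ has at least $d-\nu-1$ zeros there, which contradicts~\eqref{count}.
\end{proof}

\subsection{Unions of spectra}

We now improve part~1) of Theorem~\ref{T:classical} in two situations. In both, zeros are counted by the classical method of testing against a function with prescribed sign changes. The gain comes from~\eqref{Turan2}, which allows us to disregard a neighborhood of an endpoint. In the first situation, a large spectrum helps a small one.

\begin{lemma}\label{L:absorb}
Let $\Lambda=\Lambda_1\cup\Lambda_2$ have $d$ points and lie in the disk $|s|\leqslant R$, where $\Lambda_1$, $\Lambda_2$ are spectra with $|\Lambda_2|\geqslant2|\Lambda_1|>0$. Then
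\[
\ell(\Lambda)\geqslant\min\left\{\ell(\Lambda_2),\ \ell(\Lambda_1)+\frac{\delta d}{500R}\right\}.
\]
\end{lemma}

\begin{proof}
Put $d_i=|\Lambda_i|$, $\ell=\ell(\Lambda)$, and $T=d/(500R)$, so that $T\leqslant\ell$ by Lemma~\ref{L:disk}. Suppose that $\ell<\ell(\Lambda_2)$ and $\ell-\delta T<\ell(\Lambda_1)$. Let $u$ be extremal with $k\leqslant d/2$. The function $f=Q_{\Lambda_2}(D)u$ belongs to $E(\Lambda_1)$, and it is nonzero because $\ell<\ell(\Lambda_2)$. So $f$ has at most $d_1-1$ zeros in $[\delta T,\ell]$. If $k<d_1$, then at least $d_1-k$ of them are at the point $\ell$. Consequently, the number $\nu$ of sign changes of $f$ in $(\delta T,\ell)$ satisfies $\nu<\min\{k,d_1\}$.

Take a nonzero $v\in E(-\Lambda_2)$ which vanishes at these $\nu$ points, to order $d_2-k\geqslant d/6$ at $0$, and to order $k-1-\nu$ at $\ell$. These are $d_2-1$ linear conditions, so $v$ exists. As $\ell<\ell(\Lambda_2)$, it has no further zeros in $[0,\ell]$, counting multiplicities. Hence $fv$ does not change sign in $(\delta T,\ell)$, and~\eqref{Turan2} gives
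\[
\left|\int_0^\ell fv\,dt\right|\geqslant\int_{\delta T}^T|fv|\,dt-\int_0^{\delta T}|fv|\,dt\geqslant\frac12\int_0^T|fv|\,dt>0.
\]
However, the orders of vanishing of $u$ and $v$ add up to at least $d_2$ at $0$, and to at least $d-1-\nu\geqslant d_2$ at $\ell$. So the integral on the left is zero by~\eqref{Lagrange}, a contradiction.
\end{proof}

In the second situation, several separated spectra help each other.

\begin{lemma}\label{L:mutual}
For every $R\geqslant1$ there is a number $B(R)\geqslant2$ with the following property. Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ have $d$ points and lie in the disk $|s|\leqslant R$. Suppose that each $\Lambda_j$ is a spectrum with $0<|\Lambda_j|\leqslant d/5$ lying in the disk $|s-\alpha_j|\leqslant\frac18$, where the $\alpha_j$ are real and $\alpha_{j+1}-\alpha_j\geqslant1$. If $\ell_0=\min_j\ell(\Lambda_j)\geqslant B(R)\,d$, then
\[
\ell(\Lambda)\geqslant\ell_0+\frac{\delta d}R.
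\]
\end{lemma}

\begin{proof}
In this proof, $K$ denotes various constants depending only on $R$. Put $T=d/R$ and $\ell(\Lambda)=2L$, and suppose that $2L<\ell_0+\delta T$. Since $2L\geqslant\ell_0$ by Theorem~\ref{T:classical}, we have
\begin{equation}\label{Lrange}
T\leqslant\tfrac12B(R)\,d\leqslant L<\ell_0.
\end{equation}
Let a nonzero $u\in E(\Lambda)$ vanish to order at least $k$ at $-L$ and at least $d-k$ at $L$. Put $P_j=Q_\Lambda/Q_{\Lambda_j}$ and $f_j=P_j(D)u\in E(\Lambda_j)$. Then
\begin{equation}\label{decomp}
u=\sum_{j=1}^m(1/P_j)(D)f_j,
\end{equation}
and $|1/P_j(s)|\leqslant2^d$ for $|s-\alpha_j|\leqslant\frac14$. Choose $i$ for which $\|f_i\|_0$ is largest, and put $f=f_i$, so that $f\not\equiv0$. Let $\Lambda_-$ and $\Lambda_+$ be the unions of the $\Lambda_j$ with $j<i$ and $j>i$, respectively, and let $d_\pm=|\Lambda_\pm|$. The numbers
\[
k_-=k-d_-,\qquad k_+=d-k-d_+
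\]
add up to $|\Lambda_i|$.

\smallskip
\emph{Claim. Let $\kappa$ be an integer with $1\leqslant\kappa\leqslant\min\{k_-,d_+\}$. Then $f$ has at least $\kappa$ sign changes in the interval $J$, where $J=(-L+\delta T,0)$ if $d_+-\kappa\geqslant d/6$, and $J=(-L,0)$ otherwise.}
\smallskip

Suppose that there are only $\nu<\kappa$ sign changes. Take a nonzero $v\in E(-\Lambda_+)$ which vanishes at these points and to order $d_+-1-\nu\geqslant d_+-\kappa$ at $-L$. Since $L<\ell_0\leqslant\ell(\Lambda_+)$, it has no further zeros in $[-L,0]$, so $fv$ does not change sign in $J$. Lemma~\ref{L:Turan}, applied at the point $-L$, and Cauchy's inequalities yield
\begin{equation}\label{below}
\left|\int_{-L}^0fv\,dt\right|\geqslant\frac12\int_{-L}^{-L+T}|fv|\,dt\geqslant K^{-d}\,\|f\|_{-L}\|v\|_{-L}.
\end{equation}

On the other hand, the function $w=Q_{\Lambda_-}(D)u$ satisfies $Q_{\Lambda_+}(D)w=f$ and vanishes to order at least $k_-\geqslant\kappa$ at $-L$. (Here $Q_\varnothing=1$.) By~\eqref{decomp}, Lemma~\ref{L:calculus}, and the choice of $i$, we have $\|w\|_0\leqslant K^d\|f\|_0$. Lemma~\ref{L:calculus} with $\varphi(s)=s^je^{Ls}$, $0\leqslant j<d$, also gives
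\[
\|f\|_0\leqslant K^de^{(\alpha_i+1/4)L}\|f\|_{-L},\qquad\|v\|_0\leqslant K^de^{-(\alpha_i+3/4)L}\|v\|_{-L}.
\]
In~\eqref{Lagrange}, the endpoint $-L$ contributes nothing. Therefore,
\[
\left|\int_{-L}^0fv\,dt\right|\leqslant K^d\|w\|_0\|v\|_0\leqslant K^de^{-L/2}\,\|f\|_{-L}\|v\|_{-L}.
\]
In view of~\eqref{Lrange}, this contradicts~\eqref{below} if $B(R)$ is large enough. The claim is proved.

By symmetry, $f$ has at least $\min\{k_+,d_-\}$ sign changes in $(0,L)$. If $k_+>d_-$, then $f$ also vanishes to order at least $k_+-d_-$ at $L$. In any case, $f$ has at least $k_+$ zeros in $(0,L]$.

Replacing $t$ by $-t$ if necessary, we may assume that $d_+\geqslant d_-$, so that $d_+-|\Lambda_i|\geqslant d/5$. The claim then provides at least $\min\{k_-,|\Lambda_i|\}$ zeros of $f$ in $(-L+\delta T,0)$. Altogether, $f\in E(\Lambda_i)$ has at least $|\Lambda_i|$ zeros in an interval of length $2L-\delta T<\ell_0$, which is impossible.
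\end{proof}

\section{Proofs of Theorems~\ref{T:Hurwitz}, \ref{T:Toeplitz}, and~\ref{T:ODE}}\label{s:proofs}

\subsection{The lower bound}

Fix once and for all an integer $b$ which is divisible by $2240$ and satisfies
\begin{equation}\label{b}
b\geqslant4000\cdot2240\cdot1120\cdot B(8960).
\end{equation}
Let $\Lambda$ be a spectrum with nonreal points, and choose an integer $j_0$ such that $b^{j_0}<|\Im\lambda|$ for all $\lambda\in\Lambda\setminus\mathbb R$. We first arrange $\Lambda$ in a hierarchy of clusters. Ordinary $b$-adic intervals do not suffice here, since they may cut a point off from nearly all its neighbors.

\begin{lemma}\label{L:tree}
For each $j\geqslant j_0$ there is a partition of $\Lambda$ into spectra, called clusters of level $j$, with the following properties.
\begin{itemize}
\item[$1)$] Each cluster of level $j>j_0$ is a union of clusters of level $j-1$, called its children.
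\item[$2)$] The clusters of level $j$ have distinct centers in $b^j\mathbb Z$, and the real parts of the points of a cluster are within $3b^j$ of its center.
\item[$3)$] If $X_j(\lambda)$ is the cluster of level $j$ containing a nonreal point $\lambda$, then
\[
\sum_{\mu\in\Lambda}\frac1{|\Re\mu-\Re\lambda|+|\Im\lambda|}\leqslant72\,b^2\sum_{j:\ b^j\geqslant|\Im\lambda|}\frac{|X_j(\lambda)|}{b^j}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We define integer labels $\pi_j(\lambda)$ which depend only on $\Re\lambda$. The cluster of level $j$ with center $ib^j$ consists of the points with label $i$. Put $\pi_{j_0}(\lambda)=\lfloor b^{-j_0}\Re\lambda\rfloor$.

Suppose that $\pi_{j-1}$ is defined and satisfies~2). Let the $i$th \emph{cell} consist of the points with $\lfloor\pi_{j-1}(\lambda)/b\rfloor=i$. For these points,
\begin{equation}\label{cell}
-\tfrac18\leqslant b^{-j}\Re\lambda-i\leqslant\tfrac98.
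\end{equation}
Let $M_i$ be their number, and let $M_i^*=\max\{M_{i-1},M_i,M_{i+1}\}$. Call the cell \emph{weak} if $M_i^*>6bM_i$. If it is not weak, give its points the label $i$. If it is weak, give them a common label $i'\in\{i-1,i+1\}$ with $M_{i'}=M_i^*$. Properties~1) and~2) follow.

Fix a nonreal $\lambda$, and let $N_j$ be the number of points $\mu$ with $|\Re\mu-\Re\lambda|\leqslant b^j/2$. Let $\lambda$ lie in the $i$th cell at step $j$. By~\eqref{cell}, $N_j\leqslant3M_i^*$. If this cell is not weak, then $|X_j(\lambda)|\geqslant M_i^*/(6b)$. If it is weak but the cell $i'$ is not, then $|X_j(\lambda)|\geqslant M_i^*$. If both are weak, then a cell adjacent to the cell $i'$ has more than $6bM_i^*$ points, all of which are counted by $N_{j+1}$. In all cases,
\[
\frac{N_j}{b^j}\leqslant18b\,\frac{|X_j(\lambda)|}{b^j}+\frac12\cdot\frac{N_{j+1}}{b^{j+1}}.
\]
Summing over all $j$ with $b^j\geqslant|\Im\lambda|$, we get $\sum N_jb^{-j}\leqslant36b\sum|X_j(\lambda)|b^{-j}$. Finally, group the points $\mu$ by the first such $j$ for which they are counted by $N_j$. This shows that the left-hand side in~3) is at most $2b\sum N_jb^{-j}$.
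\end{proof}

Call a cluster $X$ of level $j$ \emph{admissible} if $|\Im\lambda|\leqslant b^j$ for all $\lambda\in X$. For such a cluster, put
\[
S(X)=\min_{\lambda\in X\setminus\mathbb R}\ \sum_{i\leqslant j:\ b^i\geqslant|\Im\lambda|}\frac{|X_i(\lambda)|}{b^i},
\]
with $S(X)=\infty$ if $X\subset\mathbb R$.

\begin{lemma}\label{L:induction}
Let $c_0=\delta/(1000b)$. Every admissible cluster $X$ of level $j$ satisfies
\[
\ell(X)\geqslant c_0\left(S(X)+\frac{|X|}{b^j}\right).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. The statement is trivial for real clusters, and this covers $j=j_0$. So let $X$ contain nonreal points. After scaling and a shift, we may assume that $j=0$ and that the center of $X$ is $0$. Then $X$ lies in the disk $|s|\leqslant4$. Put $N=|X|$ and $L=c_0(S(X)+N)$. Since $\ell(X)\geqslant N/2000$ by Lemma~\ref{L:disk}, we may assume that $L>N/2000$.

If some point of $X$ had $|\Im\lambda|>1/b$, we would have $S(X)\leqslant N$ and $L\leqslant2c_0N<N/2000$. So all children $Y$ of $X$ are admissible, and $S(Y)\geqslant S(X)-N$. By the induction hypothesis,
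\begin{equation}\label{child}
\ell(Y)\geqslant L-2c_0N+c_0b|Y|\geqslant L-2c_0N\geqslant\frac N{4000}.
\end{equation}
In particular, $\ell(Y)\geqslant L$ whenever $|Y|\geqslant2N/b$.

We show next that there is a union $G$ of children such that
\begin{equation}\label{seed}
|G|\geqslant4N/b\qquad\text{and}\qquad\ell(G)\geqslant L.
\end{equation}
If some child has at least $4N/b$ points, we take it for $G$. Suppose that there is no such child. By part~2) of Lemma~\ref{L:tree}, there are at most $7b$ children, so those with fewer than $N/(14b)$ points contain at most $N/2$ points altogether. Hence at least $b/8$ children satisfy
\[
\frac N{14b}\leqslant|Y|<\frac{4N}b.
\]
Order them by their centers, take every $(b/2240)$th one until $280$ children are selected, and let $G$ be their union. Then $20N/b\leqslant|G|\leqslant1120N/b$, and each selected child has at most $|G|/5$ points. Their centers are at least $1/2240$ apart, and each of them lies within $4/b$ of its center. By~\eqref{b} and~\eqref{child}, the spectrum $2240\,G$ satisfies the assumptions of Lemma~\ref{L:mutual} with $R=8960$. Scaling back, we obtain
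\[
\ell(G)\geqslant L-2c_0N+\frac{\delta|G|}4\geqslant L,
\]
which proves~\eqref{seed}.

Now we add the remaining children to $G$ one at a time and check that~\eqref{seed} persists. For a child with $|Y|\geqslant2N/b$, this follows from part~1) of Theorem~\ref{T:classical}. If $|Y|<2N/b$, then $|G|\geqslant2|Y|$, and Lemma~\ref{L:absorb} with $R=4$ gives
\[
\ell(G\cup Y)\geqslant\min\left\{L,\ L-2c_0N+\frac{\delta N}{500b}\right\}=L.
\]
After the last step, $G=X$.
\end{proof}

For large $j$, all clusters of level $j$ are admissible, and $\ell(\Lambda)$ is at least the smallest of their critical lengths. Letting $j\to\infty$ in Lemma~\ref{L:induction} and using part~3) of Lemma~\ref{L:tree}, we arrive at the following result.

\begin{prop}\label{P:lower}
Every nonempty spectrum satisfies $\ell(\Lambda)\geqslant c\,V(\Lambda)$, where $c=c_0/(72b^2)$.
\end{prop}

\subsection{The upper bound}

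Here we construct a solution with many sign changes. One nonreal root produces oscillations in the middle of an interval, and each distant root produces one more sign change at an end. The two ends are decoupled by a contraction argument of the kind used for finite sections of Toeplitz operators.

\begin{prop}\label{P:upper}
There is an absolute constant $C$ such that $r(g)\leqslant C\,V(g)$ for every polynomial~\eqref{g} without zeros in $[0,\infty)$.
\end{prop}

\begin{proof}
In this proof, $K$ denotes various absolute constants. We may assume that $\Lambda=\Lambda(g)$ has nonreal points. A real shift of $\Lambda$ changes neither $V=V(g)$ nor $r(g)$, so let the minimum in~\eqref{V} be attained at a point $ih$, $h>0$. Among the points of $\Lambda$ with $|\Re\lambda|\leqslant|\Im\lambda|$, choose $\lambda_*=\alpha+iH$ with the largest $H$. Thus $h\leqslant H<\pi$ and $|\alpha|\leqslant H$. Put
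\[
\Lambda_\pm=\{\mu\in\Lambda:\pm\Re\mu>8H\},\qquad d_\pm=|\Lambda_\pm|,\qquad d_0=d-d_+-d_-.
\]
The points of $\Lambda_\pm$ satisfy $|\Im\mu|<|\Re\mu|$, and~\eqref{V} implies
\begin{equation}\label{Vbounds}
HV\geqslant2,\qquad d_0\leqslant9HV,\qquad\sum_{\mu\in\Lambda_+\cup\Lambda_-}\frac1{|\Re\mu|}\leqslant2V.
\end{equation}

Let $L=\lceil C_1V\rceil$, where $C_1$ is a large absolute constant. Let $I$ be the set of integers from $-L-d_-+1$ to $L+d_+-1$, let $I_-$ consist of its first $d_-$ elements, and $I_+$ of its last $d_+$ elements. We shall find $u\in E(\Lambda)$ with at least $d$ sign changes on $I$. Since $|I|\leqslant2L+d$, Lemma~\ref{L:signs} then gives $r(g)<2L$, which proves the proposition because $V\geqslant2/\pi$.

Let $E_\pm$ be the complexification of $E(\Lambda_\pm)$, regarded as a space of sequences on $I$; it is zero if $d_\pm=0$. Its elements are the solutions of a recurrence of order $d_\pm$ with nonzero extreme coefficients. So for each sequence $y$ on $I$ there is exactly one $\Pi_\pm y\in E_\pm$ which agrees with $y$ on $I_\pm$. Put $e_\sigma(t)=e^{\sigma t}$ and
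\[
\Gamma_\pm=\left\{\pm\left(4H+\tfrac14|\tau|\right)+i\tau:\ -\pi\leqslant\tau\leqslant\pi\right\},\qquad P(s)=\prod_{\mu\in\Lambda_+}\frac{e^\mu-e^s}{e^\mu-1}.
\]
For $\sigma\in\Gamma_-\cup\{\lambda_*\}$ and $t\in I$, we have
\begin{equation}\label{Pi}
\Pi_+e_\sigma(t)=\frac1{2\pi i}\int_{\Gamma_+}\frac{P(\sigma)e^{\sigma L}}{P(s)e^{sL}}\cdot\frac{e^{st}\,ds}{1-e^{\sigma-s}}.
\end{equation}
Indeed, in the variable $z=e^s$ the contour becomes a closed curve with $0$ and $e^\sigma$ inside and the points $e^\mu$, $\mu\in\Lambda_+$, outside. For $t\geqslant L$, the only pole inside is $e^\sigma$, and the right-hand side equals $e^{\sigma t}$. For $t\leqslant L+d_+-1$, the integrand is $O(z^{-2})\,dz$ at infinity, and the residues at the poles outside give an element of $E_+$.

The sequences $e_\sigma$, $\sigma\in\Gamma_-$, span all sequences on $I$. By~\eqref{Pi}, every $y\in E_+$ can therefore be written as $\int_{\Gamma_+}e_s\,d\omega(s)$ with a complex measure $\omega$. Define the norm
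\[
\|y\|=\inf_\omega\int e^{L|\Re s|/2}\,|d\omega(s)|,
\]
and define a norm on $E_-$ in the same way, using $\Gamma_-$. Note that $|y(t)|\leqslant\|y\|$ for $|t|\leqslant L/2$.

Let $s\in\Gamma_+$ and $\mu\in\Lambda_+$. The function $\Re s-\frac14|\Im s|$ is $2$-Lipschitz on the cylinder $\mathbb C/2\pi i\mathbb Z$, if we take $|\Im s|\leqslant\pi$. Its value at $s$ is $4H\leqslant\frac12\Re\mu$, and its value at $\mu$ is at least $\frac34\Re\mu$. So the distance from $s$ to $\mu$ on the cylinder is at least $\frac18\Re\mu$. Both points have positive real parts, whence $|e^\mu-e^s|\geqslant\Re\mu/K$. Also $|e^\mu-1|\geqslant\Re\mu$. From the identities
\[
\frac{e^\mu-e^\sigma}{e^\mu-1}=1+\frac{1-e^\sigma}{e^\mu-1},\qquad\frac{e^\mu-1}{e^\mu-e^s}=1+\frac{e^s-1}{e^\mu-e^s},
\]
from~\eqref{Vbounds}, and from the bounds $|s|,|\sigma|\leqslant K$, we get
\[
|P(\sigma)|\leqslant e^{KV|\sigma|},\qquad|1/P(s)|\leqslant e^{KV|s|}.
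\]
On $\Gamma_\pm$ we have $|s|\leqslant5|\Re s|$, and $|\lambda_*|\leqslant2H$. So for large $C_1$,
\[
|P(\sigma)e^{\sigma L}|\leqslant e^{3LH/2},\qquad|1/P(s)|\leqslant e^{L\Re s/8}.
\]
Moreover, $|1-e^{\sigma-s}|\geqslant1-e^{-3H}\geqslant H/K$. Thus~\eqref{Pi} and~\eqref{Vbounds} give, for large $C_1$,
\[
\|\Pi_+e_\sigma\|\leqslant\frac KH\,e^{3LH/2}\int_{\Gamma_+}e^{-3L\Re s/8}\,|ds|\leqslant\frac K{LH}\leqslant\frac1{30}.
\]
The same argument applies to $\Pi_-$. Consequently, $\|\Pi_\pm e_{\lambda_*}\|\leqslant\frac1{30}$, and the operators $\Pi_+\colon E_-\to E_+$ and $\Pi_-\colon E_+\to E_-$ have norms at most $\frac1{30}$.

It follows that the map which sends $(y_-,y_+)\in E_-\times E_+$ to the restriction of $y_-+y_+$ to $I_-\cup I_+$ is injective, and hence bijective. In particular, there are $y_\pm\in E_\pm$ such that $y=e_{\lambda_*}+y_-+y_+$ vanishes on $I_-\cup I_+$. From $y_\pm=-\Pi_\pm(e_{\lambda_*}+y_\mp)$ we get $\|y_\pm\|\leqslant\frac1{29}$. So on a half of the interval $[-L/2,L/2]$ on which $\alpha t\geqslant0$, we have
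\[
|y(t)e^{-\lambda_*t}-1|<\tfrac1{10},\qquad t\in\mathbb Z.
\]

Put $\kappa=\lceil1/H\rceil$, so that $1\leqslant\kappa H<\pi$. If $t$ and $t+\kappa$ lie in this half, then the angle between $y(t)$ and $y(t+\kappa)$ is at least $1-2\arcsin\frac1{10}>\frac\pi4$. Hence $\Re(e^{i\psi}y)$ has opposite signs at these two points for at least a quarter of all $\psi\in[0,2\pi]$. By averaging, there is a $\psi$ for which the number of sign changes of $u=\Re(e^{i\psi}y)\in E(\Lambda)$ at the integers of $[-L/2,L/2]$ is at least
\[
\frac14\left\lfloor\frac L{2\kappa}\right\rfloor\geqslant\frac14\left\lfloor\frac{LH}{2\pi}\right\rfloor\geqslant10HV\geqslant d_0+2,
\]
provided that $C_1$ is large. Finally, by the bijectivity above, we can add to $u$ a small real element of $E_-+E_+$ which preserves these sign changes and makes the values on $I_-$ and on $I_+$ alternate in sign. The new solution has at least $(d_--1)+(d_0+2)+(d_+-1)=d$ sign changes on $I$.
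\end{proof}

\subsection{Completion of the proofs}

Theorem~\ref{T:Toeplitz} follows from~\eqref{link} and Propositions~\ref{P:lower} and~\ref{P:upper}.

The left inequality in Theorem~\ref{T:ODE} is Proposition~\ref{P:lower}. For the right one, note that for small $\varepsilon>0$ the spectrum $\varepsilon\Lambda$ equals $\Lambda(g)$ for some real polynomial $g$. By~\eqref{link} and Proposition~\ref{P:upper},
\[
\ell(\Lambda)/\varepsilon\leqslant C\,V(\Lambda)/\varepsilon+|\Lambda|.
\]
It remains to multiply by $\varepsilon$ and let $\varepsilon\to0$.

If $\mathcal H_n(p)$ is totally nonnegative, then Theorem~\ref{T:AGT} gives $p(z)=q(z)g(z^2)$ with $q$ stable and $r(g)\geqslant n-d\geqslant n/2$. The coefficients of $g$ are nonnegative and $g(0)\ne0$, so $g$ has no zeros in $[0,\infty)$, and $V(g)\geqslant n/(2C)$ by Theorem~\ref{T:Toeplitz}. Conversely, given a factorization with $V(g)\geqslant n/c$, we may take $g$ monic. Then $r(g)\geqslant n-d$, and $\mathcal H_n(p)$ is totally nonnegative by Theorem~\ref{T:AGT}. This proves Theorem~\ref{T:Hurwitz}.\qed

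\section{Toeplitz minors of the Riemann $\xi$-function}\label{s:xi}

The class $PF_r$ is defined for power series in the same way as for polynomials, and reversing the coefficients of a polynomial does not affect its membership. By the Cauchy--Binet formula, the class is closed under products, and it is closed under coefficientwise limits. So Theorem~\ref{T:Toeplitz} can be applied to an entire function factor by factor.

The Riemann hypothesis is equivalent to the statement that $\xi(\frac12+\sqrt x)$ belongs to $PF_r$ for all $r$. Finite $r$ were studied by O.\,Katkova~\cite{Katkova}. If the hypothesis holds up to height $T$, then~\eqref{Schoenberg} gives membership in $PF_r$ for $r\leqslant\pi T-1$. The shielding by neighboring zeros gains two logarithms.

\begin{theorem}
There are absolute constants $c_1,T_0>0$ with the following property. If $T\geqslant T_0$ and all zeros $\beta+i\gamma$ of $\xi$ with $0<\gamma\leqslant T$ satisfy $\beta=\frac12$, then $\xi(\frac12+\sqrt x)\in PF_r$ for all $r\leqslant c_1T\log^2T$.
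\end{theorem}

\begin{proof}
Hadamard's factorization reads
\[
\xi(\tfrac12+\sqrt x)=\xi(\tfrac12)\prod_{\gamma>0}(1+xe^{-\lambda}),\qquad\lambda=2\log\left(\gamma-i(\beta-\tfrac12)\right),
\]
where $\xi(\frac12)>0$, $\Re\lambda=2\log\gamma+O(\gamma^{-2})$, and $|\Im\lambda|\leqslant1/\gamma$. The factors with $\gamma\leqslant T$ belong to every class $PF_r$. For $Y=T,2T,4T,\dots$, let $g_Y$ be the product of the factors with $Y<\gamma\leqslant2Y$. This is a real polynomial. By the Riemann--von Mangoldt formula, its degree is $O(Y\log Y)$, and there is an absolute $H_0$ such that every subinterval of $(Y,2Y]$ of length $H_0$ contains at least $\log Y$ ordinates. Therefore, with absolute constants $c_2,c_3>0$,
\[
V(g_Y)\geqslant c_2Y\min_{Y<\gamma\leqslant2Y}\ \sum_{Y<\gamma'\leqslant2Y}\frac1{|\gamma'-\gamma|+1}\geqslant c_3Y\log^2Y.
\]
For large $T$, Theorem~\ref{T:Toeplitz} gives $r(g_Y)\geqslant\frac12cc_3T\log^2T$ for all these $Y$.
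\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that the single quantity~\eqref{V} determines, up to absolute constants, when a finite Hurwitz matrix is totally nonnegative, when a polynomial of degree $d$ belongs to $PF_r$ with $r\geqslant d$, and on which intervals an equation with constant real coefficients is disconjugate.

Two problems remain open. The first is to find the best constants in Theorem~\ref{T:ODE}. We have not tried to optimize them, and our $c$ is very small, so the results are of interest for large degrees. The two constants cannot coincide: the ratio $\ell/V$ equals $\pi/2$ for $\Lambda=\{\pm i\}$, and it tends to $\pi$ for $\Lambda=\{0,\pm i,\dots,\pm ki\}$ as $k\to\infty$.

The second problem concerns orders $r$ much smaller than $d$. They do not arise for finite Hurwitz matrices, and for them the term $-d$ may make the lower bound in Theorem~\ref{T:Toeplitz} void. For polynomials whose zeros lie in a fixed narrow sector about the negative half-axis, we expect $r(g)$ to be comparable to the expression obtained from~\eqref{V} by replacing $|\Re\mu-\Re\lambda|$ with $e^{|\Re\mu-\Re\lambda|}-1$.

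\section{Appendix}

We include a proof of Lemma~\ref{L:Turan}. It follows a known route, a growth estimate in the manner of Tijdeman~\cite{Tijdeman} followed by polynomial interpolation.

\begin{proof}[Proof of Lemma~\ref{L:Turan}]
After scaling, we may assume that $T=d$ and that both spectra lie in the unit disk. We may also assume that $f$ and $v$ are nonzero. Let $w$ be one of them, normalized by $M(w)=1$. By Cauchy's inequalities, $\|w\|_0\leqslant1$. Lemma~\ref{L:calculus} with $\varphi(s)=e^{ts}$ gives
\[
|w(t)|\leqslant16^de^{81d/8}\leqslant e^{13d},\qquad t\in\mathbb C,\ |t|\leqslant9d.
\]
Put $N=11d$ and $A_1=3(16e)^{11}$. Suppose that the set of those $t\in[0,d]$ for which $|w(t)|\leqslant A_1^{-d}$ has measure at least $d/4$. Then it contains points $t_1<\dots<t_N$ with $t_{j+1}-t_j\geqslant d/(4N)$. Let $W$ be the polynomial of degree less than $N$ which interpolates $w$ at these points. For $|t|\leqslant d$, Hermite's remainder formula on the circle of radius $9d$ and Lagrange's formula give
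\[
|w(t)-W(t)|\leqslant\tfrac98\,4^{-N}e^{13d}<\tfrac12,\qquad|W(t)|\leqslant A_1^{-d}\,\frac{(16N)^{N-1}}{(N-1)!}\leqslant A_1^{-d}(16e)^N\leqslant\tfrac13.
\]
This contradicts $M(w)=1$.

Consequently, $|fv|\geqslant A_1^{-2d}M(f)M(v)$ on at least half of the interval $[0,T]$, and~\eqref{Turan1} holds with $A_0=2A_1^2$. Put $\delta=A_0^{-6}$. If $v$ vanishes at $0$ to order at least $d/6$, then Schwarz's lemma gives
\[
|fv|\leqslant\delta^{d/6}M(f)M(v)=A_0^{-d}M(f)M(v)\qquad\text{on }[0,\delta T].
\]
Since $\delta<\frac14$, the inequality~\eqref{Turan2} follows from~\eqref{Turan1}.
\end{proof}

\end{document}
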